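\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Prb}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ddD}{\mathscr{D}}
\newcommand{\eeE}{\mathscr{E}}
\newcommand{\mmM}{\mathscr{M}}
\newcommand{\zzZ}{\mathscr{Z}}
\newcommand{\op}{\textup{\textsf{op}}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\epsi}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Continuity of functional calculus]{Continuity of functional calculus for diagonalizable
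matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $f\colon \Omega \to \CCC$ acts on diagonalizable $k \times k$ matrices with spectrum in
$\Omega$ through their eigenvalues. Niemiec proved that for $k \ge 3$ this action is continuous
exactly when $f$ is holomorphic, if $\Omega$ is open in $\CCC$, and exactly when $f$ has a locally
Lipschitz derivative of order $k-2$, if $\Omega$ is an interval or an open subset of $\RRR$. He also
determined when it extends continuously to non-diagonalizable matrices. We give a short
self-contained proof of the whole theorem. In the real case, one direction is an integration by
parts, and the other is Rolle's theorem followed by the solution of a linear system.
\end{abstract}
\subjclass[2020]{Primary 47A60; Secondary 15A16, 41A05.}
\keywords{Diagonalizable matrix; functional calculus; Lagrange interpolation; Rolle's theorem.}
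\maketitle

\section{Introduction}

A continuous function of a normal matrix depends continuously on the matrix. For diagonalizable
matrices this is no longer true, because eigenvectors may become nearly parallel when eigenvalues
collide. The phenomenon was analysed by Niemiec \cite{nie}, and it has since played a role in
preserver problems \cite{cgt,chi}. To describe it, let $\Omega \subset \CCC$, write $\mmM_k(\Omega)$
for the set of complex $k \times k$ matrices with spectrum in $\Omega$, and $\ddD_k(\Omega)$ for the
set of diagonalizable ones among them. Every $f\colon \Omega \to \CCC$ induces a map
$f_{\op}\colon X \mapsto f[X]$ on $\ddD_k(\Omega)$, given by
$$f[P \Diag(\lambda_1,\ldots,\lambda_k) P^{-1}] = P \Diag(f(\lambda_1),\ldots,f(\lambda_k)) P^{-1}.$$

\begin{Prb}\label{prb}
For which $f$ is $f_{\op}$ continuous on $\ddD_k(\Omega)$?
\end{Prb}

Let $\zzZ_k$ consist of the $k \times k$ matrices $X$ such that
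$(X - \lambda I)^k = 0 \neq (X - \lambda I)^{k-1}$ for some $\lambda \in \CCC$. For $k \ge 2$ none of
them is diagonalizable. Our purpose is to give a simple proof of the main theorem of \cite{nie}.

\begin{Thm}[{\cite[Theorem~1.2]{nie}}]\label{thm:main}
Let $k \ge 3$ and $f\colon \Omega \to \CCC$.
\begin{enumerate}[\upshape(A)]
\item For $\Omega$ open in $\CCC$, these three statements are equivalent:
   \begin{enumerate}[\upshape(i)]
   \item $f_{\op}$ is continuous on $\ddD_k(\Omega)$;
   \item $f_{\op}$ has a continuous extension from $\ddD_2(\Omega)$ to $\mmM_2(\Omega)$;
   \item $f$ is holomorphic.
   \end{enumerate}
\item For $\Omega$ an interval or an open subset of $\RRR$, these three statements are equivalent:
   \begin{enumerate}[\upshape(i)]
   \item $f_{\op}$ is continuous on $\ddD_k(\Omega)$;
   \item $f_{\op}$ has a continuous extension from $\ddD_k(\Omega)$ to
      $\mmM_k(\Omega) \setminus \zzZ_k$;
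   \item $f \in C^{k-2}(\Omega)$ and $f^{(k-2)}$ is locally Lipschitz.
   \end{enumerate}
   A continuous extension to all of $\mmM_k(\Omega)$ exists iff $f \in C^{k-1}(\Omega)$.
   Consequently, $f_{\op}$ is continuous on $\ddD_n(\Omega)$ for all $n \ge 1$ iff
   $f \in C^{\infty}(\Omega)$, in which case it extends continuously to every $\mmM_n(\Omega)$.
\end{enumerate}
\end{Thm}

The proof in \cite{nie} goes through a theory valid on arbitrary subsets of the plane. Divided
differences are extended to coinciding nodes, the extensions are related to a generalized notion of
differentiability, and this notion is compared with the usual one by two theorems of Whitney
\cite{wh1,wh2}. We need none of these steps. To pass from $f_{\op}$ to $f$ on the line, we use only
equally spaced eigenvalues and move the resulting finite difference onto a test function. To pass
from $f$ to $f_{\op}$, we always interpolate at exactly $k$ distinct nodes, adding spare ones when
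eigenvalues repeat. Rolle's theorem then turns the interpolation conditions, which degenerate as the
nodes collide, into a linear system whose limit is nonsingular.

Several ingredients come from earlier work. Lemma~\ref{lem:corner}(a) is a case of Opitz's formula
\cite{opz}. Its use to test continuity is taken from \cite{nie}, as are the reduction to sequences in
Lemma~\ref{lem:ext} and the observation that outside $\zzZ_k$ a bound on the leading interpolation
coefficient is enough. The convergence of Lagrange to Hermite interpolants for smooth functions is
classical (see \cite{cdb}), and so is the sufficiency of holomorphy or of $C^{k-1}$ for continuity on
$\mmM_k(\Omega)$ with $\Omega$ open (see \cite[Section~6.2]{h-j} and \cite[Theorem~1.19]{hig}). The
integration by parts is the usual difference quotient argument for Sobolev spaces
\cite[Chapter~8]{bre}; for the link between bounded higher differences and Lipschitz derivatives see
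also \cite{l-r}. We prove what we use of these results.

Section~2 derives the regularity of $f$ from the continuity of $f_{\op}$. Section~3 proves the
converse and completes the proof of Theorem~\ref{thm:main}. Section~4, which that proof does not
need, recovers the answer given in \cite{nie} to Problem~\ref{prb} for an arbitrary set $\Omega$.

\subsection*{Notation and terminology}
We write $\|X\|$ for the operator norm, $\spc(X)$ for the spectrum and $X_{p,q}$ for the entries of a
matrix $X$. The $n \times n$ matrix $N_n$ has ones just below the diagonal and zeros elsewhere. A
\emph{real domain} is a nondegenerate interval or an open subset of $\RRR$; derivatives at endpoints
are one-sided. The class $C^{m,1}$ consists of the $C^m$ functions whose $m$th derivative is locally
Lipschitz.

For distinct $x_1,\ldots,x_n \in \Omega$, the \emph{Lagrange polynomial} of $f$ is the polynomial of
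degree less than $n$ that agrees with $f$ at these nodes. Its coefficient of $z^{n-1}$ is the divided
difference $\Delta(x_1,\ldots,x_n)f$. Polynomials of bounded degree are said to converge if their
coefficients do. For $X \in \ddD_k(\Omega)$ we have $f[X] = p[X]$ whenever the polynomial $p$ agrees
with $f$ on $\spc(X)$.

We use the continuity of eigenvalues: if $X_n \to Y$, the eigenvalues of $X_n$, repeated according to
algebraic multiplicity, can be listed so that they converge to those of $Y$. We also use two textbook
facts about distributions on an open interval. A distribution which is bounded with respect to the
$L^1$-norm of test functions is an $L^{\infty}$ function, and one whose $m$th derivative vanishes is a
polynomial.

\section{Regularity of the function}

All we need to know about $f_{\op}$ in this section is one entry of its value at a bidiagonal matrix.

\begin{Lem}\label{lem:corner}
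Let $2 \le n \le k$.
\begin{enumerate}[\upshape(a)]
\item If $x_1,\ldots,x_n \in \Omega$ are distinct and $\epsi > 0$, then
   $J = \Diag(x_1,\ldots,x_n) + \epsi N_n$ belongs to $\ddD_n(\Omega)$ and
   $f[J]_{n,1} = \epsi^{n-1} \Delta(x_1,\ldots,x_n)f$.
\item If $\lambda \in \Omega$ and $f_{\op}$ is bounded near $\lambda I$ in $\ddD_k(\Omega)$, then
   $\Delta(x_1,\ldots,x_n)f$ is bounded for distinct $x_1,\ldots,x_n \in \Omega$ near $\lambda$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The eigenvalues $x_j$ of $J$ are distinct, so $J$ is diagonalizable and $f[J] = p[J]$ for the
Lagrange polynomial $p$ at these nodes. The $(n,1)$ entry of $J^j$ is $0$ for $j < n-1$ and
$\epsi^{n-1}$ for $j = n-1$.

(b) Let $\|f[X]\| \le M$ for all $X \in \ddD_k(\Omega)$ with $\|X - \lambda I\| \le 2\epsi$. If
$|x_j - \lambda| \le \epsi$ for all $j$, we may take $X = J \oplus \lambda I_{k-n}$, and (a) gives
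$|\Delta(x_1,\ldots,x_n)f| \le M \epsi^{1-n}$.
\end{proof}

\begin{Pro}\label{pro:holo}
Let $\Omega$ be open in $\CCC$. If $f_{\op}$ extends continuously to $\mmM_2(\Omega)$, or is
continuous on $\ddD_k(\Omega)$ for some $k \ge 3$, then $f$ is holomorphic.
\end{Pro}
\begin{proof}
Fix $\lambda \in \Omega$. We must show that $q(u) = (f(u) - f(\lambda))/(u - \lambda)$ has a limit as
$u \to \lambda$. Under the first hypothesis this is immediate, since
$q(u) = f[\Diag(\lambda,u) + N_2]_{2,1}$ by Lemma~\ref{lem:corner}(a).

Assume the second. The Lagrange polynomial at $\lambda,u,v$ is $f(\lambda) + (z - \lambda)\ell(z)$,
where $\ell$ is the affine function that agrees with $q$ at $u$ and $v$. Hence
$$\frac{q(u) - q(v)}{u - v} = \Delta(\lambda,u,v)f.$$
By Lemma~\ref{lem:corner}(b), $q$ is Lipschitz in a punctured neighbourhood of $\lambda$, so the
limit exists.
\end{proof}

\begin{Pro}\label{pro:nec}
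Let $\Omega$ be a real domain and $k \ge 2$.
\begin{enumerate}[\upshape(a)]
\item If $f_{\op}$ is continuous on $\ddD_k(\Omega)$, then $f \in C^{k-2,1}(\Omega)$.
\item If $f_{\op}$ has a continuous extension $F$ to $\mmM_k(\Omega)$, then $f \in C^{k-1}(\Omega)$.
\end{enumerate}
\end{Pro}
\begin{proof}
(a) The function $f$ is continuous, since $f[xI] = f(x)I$. Put $m = k-1$ and
$\delta_h f(x) = (f(x+h) - f(x))/h$. The operator $\delta_h^m$ annihilates polynomials of degree less
than $m$ and sends $x^m$ to $m!$. Replacing $f$ by its Lagrange polynomial at $x,x+h,\ldots,x+mh$
does not change $\delta_h^m f(x)$, and so
\begin{equation}\label{eqn:diff}
\delta_h^m f(x) = m!\, \Delta(x,x+h,\ldots,x+mh)f.
\end{equation}
By Lemma~\ref{lem:corner}(b), each point of $\Omega$ has a relative neighbourhood
$[a,b] \subset \Omega$ such that $|\delta_h^m f(x)| \le C$ for $a \le x < x + mh \le b$, with $C$
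independent of $x$ and $h$. For $\varphi \in C_c^{\infty}(a,b)$ and $h \to 0^+$, a change of variables
gives
\begin{equation}\label{eqn:parts}
\int (\delta_h^m f)\,\varphi = (-1)^m \int f\, \delta_{-h}^m \varphi
\longrightarrow (-1)^m \int f\, \varphi^{(m)}.
\end{equation}
The left-hand side has modulus at most $C \|\varphi\|_{L^1}$. So the $m$th distributional derivative
of $f$ on $(a,b)$ is a bounded function $g$, and therefore
\begin{equation}\label{eqn:prim}
f(x) = \textup{a polynomial} + \int_a^x \frac{(x-t)^{m-1}}{(m-1)!}\, g(t)\,dt.
\end{equation}
This holds on $(a,b)$ and, by continuity, on $[a,b]$. Thus $f \in C^{m-1,1}[a,b]$.

(b) Keep the notation of (a). By \eqref{eqn:diff} and Lemma~\ref{lem:corner}(a) with $\epsi = 1$, for
$x \in (a,b)$ we have $\delta_h^m f(x) \to m!\, F(xI + N_k)_{k,1}$ as $h \to 0^+$. By dominated
convergence in \eqref{eqn:parts}, we may take this limit as $g(x)$. Then $g$ is continuous on
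$[a,b]$, and \eqref{eqn:prim} shows that $f \in C^m[a,b]$.
\end{proof}

\section{Continuity of the calculus}

We first note that it is enough to prove the existence of limits, without computing them.

\begin{Lem}\label{lem:ext}
Let $\Omega$ have no isolated points and let $\ddD_k(\Omega) \subset \eeE \subset \mmM_k(\Omega)$.
Suppose that $f[X_n]$ converges whenever matrices $X_n \in \ddD_k(\Omega)$ converge to a point of
$\eeE$. Then $f_{\op}$ extends continuously to $\eeE$.
\end{Lem}
\begin{proof}
Every $Y \in \eeE$ is a limit of some $X_n \in \ddD_k(\Omega)$: triangularize $Y$ and move the
diagonal entries to nearby distinct points of $\Omega$. Put $F(Y) = \lim f[X_n]$. Interlacing two
sequences shows that $F$ is well defined, and constant sequences show that it extends $f_{\op}$. If
$Y_n \to Y$ in $\eeE$, choose $X_n \in \ddD_k(\Omega)$ with
$\|X_n - Y_n\| + \|f[X_n] - F(Y_n)\| < 1/n$. Then $X_n \to Y$, so $F(Y_n) \to F(Y)$.
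\end{proof}

The limits will come from the following piece of linear algebra.

\begin{Lem}\label{lem:lin}
Let $\lambda_1,\ldots,\lambda_r$ be distinct numbers, $m_1,\ldots,m_r$ positive integers with sum
$d$, and $p_n$ polynomials of degree less than $d$. Suppose that for each $s$ and each
$0 \le j < m_s$ there are points $\xi_n^{s,j} \to \lambda_s$ such that $p_n^{(j)}(\xi_n^{s,j})$
converges as $n \to \infty$. Then $p_n$ converges.
\end{Lem}
\begin{proof}
On the $d$-dimensional space of polynomials of degree less than $d$, the linear maps
$T_n p = (p^{(j)}(\xi_n^{s,j}))_{s,j} \in \CCC^d$ converge to $Tp = (p^{(j)}(\lambda_s))_{s,j}$. The
map $T$ is invertible, because $Tp = 0$ means that $p$ has $d$ zeros, counted with multiplicity. So
$T_n$ is invertible for large $n$, $T_n^{-1} \to T^{-1}$, and $p_n = T_n^{-1}(T_n p_n)$ converges.
\end{proof}

\begin{Pro}\label{pro:suf}
Let $\Omega$ be a real domain and $k \ge 2$.
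\begin{enumerate}[\upshape(a)]
\item If $f \in C^{k-2,1}(\Omega)$, then $f_{\op}$ extends continuously to
   $\mmM_k(\Omega) \setminus \zzZ_k$.
\item If $f \in C^{k-1}(\Omega)$, then $f_{\op}$ extends continuously to $\mmM_k(\Omega)$.
\end{enumerate}
\end{Pro}
\begin{proof}
Since $f[X]$ is linear in $f$, we may assume that $f$ is real-valued. Let
$X_n \in \ddD_k(\Omega)$ converge to $Y \in \mmM_k(\Omega)$, with $Y \notin \zzZ_k$ in case (a). By
Lemma~\ref{lem:ext}, it suffices to show that $f[X_n]$ converges.

Let $\lambda_1,\ldots,\lambda_r$ be the distinct eigenvalues of $Y$ and $m_1,\ldots,m_r$ their
algebraic multiplicities. Choose disjoint intervals $U_s \subset \Omega$ which are relative
neighbourhoods of the $\lambda_s$. For large $n$, the matrix $X_n$ has $m_s$ eigenvalues in $U_s$,
counted with multiplicity, and they tend to $\lambda_s$. If some of them coincide, add points of $U_s$
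within $1/n$ of $\lambda_s$, so as to have exactly $m_s$ distinct nodes in $U_s$. Let $p_n$ be the
Lagrange polynomial of $f$ at all these $k$ nodes. They include $\spc(X_n)$, so $f[X_n] = p_n[X_n]$.

Suppose that $j < m_s$ and $f \in C^j(\Omega)$. Rolle's theorem, applied $j$ times to $f - p_n$, shows
that
\begin{equation}\label{eqn:rolle}
p_n^{(j)} = f^{(j)} \quad \textup{at $m_s - j$ distinct points of the convex hull of the nodes in }
U_s.
\end{equation}
Calling one of these points $\xi_n^{s,j}$, we obtain
\begin{equation}\label{eqn:lim}
\xi_n^{s,j} \to \lambda_s \qquad \textup{and} \qquad p_n^{(j)}(\xi_n^{s,j}) \to f^{(j)}(\lambda_s).
\end{equation}
In case (b) this applies to all $j < m_s$. The same is true in case (a) if $r > 1$, for then
$m_s \le k-1$. By Lemma~\ref{lem:lin}, $p_n$ converges, and hence so does $p_n[X_n]$.

There remains case (a) with a single eigenvalue $\lambda$. Here $(Y - \lambda I)^{k-1} = 0$, because
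$Y \notin \zzZ_k$. Write
$$p_n(z) = q_n(z) + c_n (z - \lambda)^{k-1}, \qquad \deg q_n < k-1.$$
The affine function $p_n^{(k-2)}$ has slope $(k-1)!\,c_n$. By \eqref{eqn:rolle}, it agrees with the
locally Lipschitz function $f^{(k-2)}$ at two distinct points, both tending to $\lambda$. So $c_n$ is
bounded. It follows that for $j \le k-2$ the $j$th derivative of $c_n(z - \lambda)^{k-1}$ at
$\xi_n^{1,j}$ tends to $0$, so \eqref{eqn:lim} holds with $q_n$ in place of $p_n$. By
Lemma~\ref{lem:lin} with $d = k-1$, the polynomials $q_n$ converge. Finally,
$$f[X_n] = q_n[X_n] + c_n (X_n - \lambda I)^{k-1},$$
where the first term converges and the second tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
(A) By Proposition~\ref{pro:holo}, each of (i) and (ii) implies (iii). Conversely, let $f$ be
holomorphic, $m \ge 1$, and let $X_n \in \ddD_m(\Omega)$ converge to $Y \in \mmM_m(\Omega)$. Take
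disjoint closed discs in $\Omega$ centred at the distinct eigenvalues of $Y$, and let $\Gamma$ be the
positively oriented boundary of their union. For large $n$, Cauchy's formula, applied in a basis of
eigenvectors of $X_n$, gives
$$f[X_n] = \frac{1}{2\pi i} \int_{\Gamma} f(z) (zI - X_n)^{-1}\,dz,$$
and the integrand converges uniformly on $\Gamma$. By Lemma~\ref{lem:ext}, $f_{\op}$ extends
continuously to $\mmM_m(\Omega)$. The cases $m = k$ and $m = 2$ give (i) and (ii).

(B) Clearly (ii) implies (i). Proposition~\ref{pro:nec}(a) shows that (i) implies (iii), and
Proposition~\ref{pro:suf}(a) that (iii) implies (ii). Parts (b) of the same propositions give the
criterion for extension to $\mmM_k(\Omega)$. The last assertion follows by applying the two
propositions in all sizes $n \ge 2$, since for $n = 1$ the map $f_{\op}$ is $f$ itself.
\end{proof}

\begin{Rem}
The proof of (B) also covers $k = 2$. Moreover, by \eqref{eqn:lim}, the limit of $p_n$ (or of $q_n$)
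is a Hermite interpolation polynomial of $f$ on $\spc(Y)$. So the value of the extension at $Y$ is the
usual primary matrix function $f(Y)$ of \cite{hig,h-j}.
\end{Rem}

\section{Arbitrary domains}

On a general set there is no Rolle theorem, but continuity on $\ddD_k(\Omega)$ can still be proved with
distinct nodes only. When the limit matrix is diagonalizable, it is enough that the interpolation
polynomials stay bounded. This gives the equivalence of conditions (i), (ii) and (iv) of
\cite[Theorem~4.3]{nie}, which solves Problem~\ref{prb}; we do not treat the extension statements of
that theorem.

We write $\Delta(S)$ for the divided difference of $f$ at a finite set $S \subset \Omega$, and use two
standard identities \cite{cdb}. For distinct $x,y \in \Omega \setminus S$,
\begin{equation}\label{eqn:rec}
\Delta(S \cup \{x\}) - \Delta(S \cup \{y\}) = (x - y)\, \Delta(S \cup \{x,y\}),
\end{equation}
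and the Lagrange polynomial at $x_1,\ldots,x_d$ has the Newton form
\begin{equation}\label{eqn:newton}
\sum_{j=1}^d \Delta(\{x_1,\ldots,x_j\}) \prod_{i<j} (z - x_i).
\end{equation}

\begin{Pro}
Let $\Omega \subset \CCC$, $f\colon \Omega \to \CCC$ and $k \ge 2$. These three statements are
equivalent:
\begin{enumerate}[\upshape(i)]
\item $f_{\op}$ is continuous on $\ddD_k(\Omega)$;
\item $f_{\op}$ is bounded near $\lambda I$ in $\ddD_k(\Omega)$ for each non-isolated
   $\lambda \in \Omega$;
\item each non-isolated $\lambda \in \Omega$ has a relative neighbourhood $U$ such that $\Delta$ is
   bounded on the $k$-point subsets of $U$.
\end{enumerate}
\end{Pro}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:corner}(b). Assume (iii), with $U$
bounded. By \eqref{eqn:rec}, exchanging one point of a $(k-1)$-point subset of $U$ changes $\Delta$ by
a bounded amount. Any two such subsets are linked by at most $k-1$ exchanges, so $\Delta$ is bounded
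on them. Repeating this, we find that $\Delta$ is bounded on all nonempty subsets of $U$ with at most
$k$ points. In particular, $f$ is Lipschitz on $U$. Hence it is continuous on $\Omega$.

Next, let $j \le k$ and let $x_{n,1},\ldots,x_{n,j}$ be distinct points of $\Omega$, each converging in
$\Omega$ as $n \to \infty$. We claim that $\Delta(\{x_{n,1},\ldots,x_{n,j}\})$ is bounded. For $j = 1$
this follows from the continuity of $f$. If $j > 1$ and all the limits coincide, their common value is
non-isolated and the first paragraph applies. Otherwise use \eqref{eqn:rec} for two nodes $x,y$ with
different limits, and induction on $j$.

Now let $X_n \to Y$ in $\ddD_k(\Omega)$. It suffices to show that every subsequence has a further
subsequence along which $f[X_n] \to f[Y]$. So we may assume that each $X_n$ has the same number $d$ of
distinct eigenvalues $x_{n,1},\ldots,x_{n,d}$, and that $x_{n,i} \to y_i$, where
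$\{y_1,\ldots,y_d\} = \spc(Y)$. By the claim and \eqref{eqn:newton}, the Lagrange polynomials $p_n$ at
$\spc(X_n)$ have bounded coefficients, so we may also assume that $p_n \to p$. Then
$p(y_i) = \lim p_n(x_{n,i}) = \lim f(x_{n,i}) = f(y_i)$. Since $Y$ is diagonalizable,
$f[X_n] = p_n[X_n] \to p[Y] = f[Y]$.
\end{proof}

\end{document}
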